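# Screenings and the homology of Wakimoto modules

Claude

*Autonomous unpublished manuscript*

**Table of Contents**

1\. Introduction

**Chapter 1. De Rham complexes**

2\. Notation

3\. Toy example

**Chapter 2. Virasoro algebra**

4\. Extensions of Feigin–Fuchs modules

**Chapter 3. Affine Lie algebras**

5\. Bosonization

6\. The cocycle and the Borel subalgebra

7\. Logarithmic forms and Serre relations

8\. The main theorem

## §1. Introduction

Feigin and Fuchs [FF] obtained homomorphisms of Fock modules by integrating products of screening currents. Ginzburg and Schechtman [GS] showed that such a product is one component of a Lie algebra cocycle with values in a twisted de Rham complex. For $p$ currents acting from $M$ to $M'$, over the Virasoro algebra or an affine algebra, their cocycle gives maps
$$H_{p-q}(X_p;\mathcal S)\longrightarrow \operatorname{Ext}^q(M,M'),\tag{1.1}$$
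where $\mathcal S$ is a rank one local system on a configuration space $X_p$. Neither the kernel nor the image of (1.1) is determined in [GS], and the recent account [Se] makes no claim that the resulting classes are nonzero.

We prove that for an affine algebra *the cocycle is a quasi-isomorphism onto its image*, and we describe that image. It is the complex $\Omega_{\mathfrak g,\alpha}$ of skew logarithmic forms whose iterated residues obey the Serre relations. More precisely, place Wakimoto modules at points $\infty,x_1,\dots,x_n$ of the projective line, and let $U$ be the complement of these points. Theorem 8.2 gives
$$H_q\bigl(\mathfrak g\otimes\mathcal O(U),\mathfrak h;\ W'_\mu\otimes W_{\lambda_1}\otimes\dots\otimes W_{\lambda_n}\bigr)\ \xrightarrow{\ \sim\ }\ H^{p-q}(\Omega_{\mathfrak g,\alpha})\tag{1.2}$$
when $\alpha=\sum\lambda_s-\mu$ is a sum of $p$ simple roots. For all other $\alpha$ the left side vanishes. This holds for every simple Lie algebra, every $n$, all complex weights and every level, the critical one included.

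For $n=1$ and noncritical level, (1.2) computes all Ext groups between Wakimoto modules. In particular, every intertwiner and every higher extension comes from screenings. For $\mathfrak{sl}_2$ the maps (1.1) themselves are bijective on skew homology, provided the shifted level is not a nonnegative rational number. In general they are not (see 8.5), so the passage to $\Omega_{\mathfrak g,\alpha}$ is necessary.

For the Virasoro algebra, Theorem 4.4 gives the corresponding answer at every central charge, under one nonintegrality condition on the weight. Here screenings produce exactly half of the Ext groups, and the other half is obtained by multiplying by a self-extension. At generic central charge we treat the integral weights as well. Example 4.5 shows that some restriction is unavoidable.

An equivalence with representations of quantum groups was anticipated in [GS]. Gaitsgory [Ga] formulated one precisely, and Chen and Fu established it by means of factorization algebras, see [Fu]. This is the closest earlier result. It expresses extensions of Wakimoto modules in quantum group terms, for Iwahori-integrable modules (hence integral weights) at noncritical level. We do not use it, and we do not compare $\Omega_{\mathfrak g,\alpha}$ with the sheaves occurring there.

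The finite-dimensional prototype of (1.2) is due to Schechtman and Varchenko [SV1]. For $\mathfrak{sl}_2$ and $p=1$, the papers [SV2], [SlV] embed the de Rham complex into a chain complex with coefficients in contragredient affine Verma modules. In degree $q=0$ the map (1.2) is the free field integrand of [ATY], [FFR]. Other borrowed ideas are credited where they are used.

# Chapter 1. De Rham complexes

## §2. Notation

**2.1.** Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ be a complex simple Lie algebra with simple roots $\alpha_i$, Cartan matrix $(a_{ij})$ and Chevalley generators $e_i\in\mathfrak n$. Put $\mathfrak b=\mathfrak h\oplus\mathfrak n$ and $Q_+=\sum\mathbb Z_{\ge0}\alpha_i$. We identify $\mathfrak h$ with $\mathfrak h^*$ by the invariant form for which long roots have square $2$.

Fix $\kappa\in\mathbb C$, distinct points $x_1,\dots,x_n\in\mathbb C$ and weights $\lambda_1,\dots,\lambda_n$. Set $U=\mathbb C\setminus\{x_1,\dots,x_n\}$ and $A=\mathcal O(U)$.

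Given $\alpha=\alpha_{i_1}+\dots+\alpha_{i_p}$, we call $i_a$ the *colour* of $a\in I=\{1,\dots,p\}$. Let $\Sigma_\alpha$ be the group of colour-preserving permutations of $I$. On the complement $X_p$ of the diagonals in $U^p$ consider
$$\nabla=\kappa\,d+\omega\wedge,\qquad \omega=\sum_{a<b}(\alpha_{i_a},\alpha_{i_b})\,d\log(z_a-z_b)-\sum_{a,s}(\alpha_{i_a},\lambda_s)\,d\log(z_a-x_s).$$
For $\kappa\neq0$, the cohomology of the algebraic complex $(\Omega^\bullet(X_p),\nabla)$ is dual to the twisted homology $H_\bullet(X_p;\mathcal S)$. In (1.1) we take $U=\mathbb C^*$ in place of the formal punctured disk used in [GS].

**2.2.** Introduce odd variables $\theta_a$, and write
$$\theta_{a_1}\cdots\theta_{a_q}\quad\text{for}\quad \iota_{\partial_{a_1}}\cdots\iota_{\partial_{a_q}}(dz_1\wedge\dots\wedge dz_p),\qquad \partial_a=\partial/\partial z_a.$$
Then $\Omega^{p-q}(X_p)$ is the part of $\mathcal O(X_p)[\theta_1,\dots,\theta_p]$ of degree $q$ in $\theta$. The operator $dz_a\wedge$ becomes $\partial/\partial\theta_a$, so that
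$$\nabla=\sum_a\nabla_a\frac{\partial}{\partial\theta_a},\qquad \nabla_a=\kappa\partial_a+\omega(\partial_a).$$
A form is *skew* if $\Sigma_\alpha$ acts on it by the sign character. Equivalently, its expression in $z,\theta$ is $\Sigma_\alpha$-invariant.

**2.3.** The differential on Lie algebra chains is
$$\partial(\xi_1\wedge\dots\wedge\xi_q\otimes w)=\sum_j(-1)^j(\cdots\widehat{\xi_j}\cdots)\otimes\xi_jw+\sum_{j<l}(-1)^{j+l}[\xi_j,\xi_l]\wedge(\cdots\widehat{\xi_j}\cdots\widehat{\xi_l}\cdots)\otimes w.$$

## §3. Toy example

**3.1.** In this section $\mathfrak g=\mathfrak{sl}_2$ and $\alpha=p\alpha_1$. Let
$$\Omega_p=\mathcal O(U^p)[\theta_1,\dots,\theta_p]^{\Sigma_p}$$
be the space of skew forms without poles on the diagonals. If a regular expression $\eta$ is invariant under the transposition $(ab)$, then $(\partial/\partial\theta_a-\partial/\partial\theta_b)\eta$ is divisible by $z_a-z_b$. Hence $\Omega_p$ is stable under $\nabla$.

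**3.2. Proposition.** *If $\kappa\notin\mathbb Q_{>0}$, the inclusion $\Omega_p\subset\Omega^\bullet(X_p)^{\rm skew}$ is a quasi-isomorphism.*

*Proof.* We use an Euler vector field, as in [CNM]. The complex $\Omega_p$ defines a complex of coherent sheaves and differential operators on $Y=U^p/\Sigma_p$. Since $Y$ and $X_p/\Sigma_p$ are affine, our inclusion computes the restriction map on hypercohomology. It suffices to show that the local hypercohomology vanishes along each diagonal stratum of $Y$.

Fix a partition of $I$ into blocks $B$, not all of them singletons, and let $\Gamma\subset\Sigma_p$ be its stabilizer. Let $V\subset U^p$ be the affine open set where coordinates from different blocks are distinct. Let $Z\subset V$ be the locus, of codimension $c$, where the coordinates within each block agree. The map $V/\Gamma\to Y$ is étale and identifies $Z/\Gamma$ with the stratum. So the local hypercohomology is computed by the $\Gamma$-skew part of $H^c_Z(\Omega_V^\bullet)$.

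Let $\bar z_B$ be the mean of the coordinates in $B$. The field $E=\sum_B\sum_{a\in B}(z_a-\bar z_B)\partial_a$ is $\Gamma$-invariant, and
$$\nabla\iota_E+\iota_E\nabla=\kappa\operatorname{Lie}_E+\sum_B|B|(|B|-1)+f,\tag{a}$$
where $f$ is regular on $V$ and vanishes on $Z$.

In linear normal coordinates $u_1,\dots,u_c$, the space $H^c_Z(\Omega_V^\bullet)$ is spanned by forms on $Z$ multiplied by $u_1^{-m_1}\cdots u_c^{-m_c}$, with all $m_i\ge1$, and by some of the $du_i$. Thus $\operatorname{Lie}_E$ is diagonalizable with eigenvalues in $\mathbb Z_{\le0}$, and multiplication by $f$ strictly raises eigenvalues. Since $\kappa\notin\mathbb Q_{>0}$, the operator (a) is invertible. It is also homotopic to zero, so the complex is acyclic. ∎

**3.3.** For the rest of the section let $n=1$ and $x_1=0$. Put $\vartheta_a=z_a\theta_a$ and $\chi=(\lambda_1,\alpha_1)+1-\kappa$. Then
$$\nabla=\sum_a\Bigl(\kappa z_a\partial_a+1-\chi+\sum_{b\ne a}\frac{2z_a}{z_a-z_b}\Bigr)\frac{\partial}{\partial\vartheta_a}.\tag{a}$$

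A *type* is a finitely supported family $\mathbf m=(m_j)_{j\in\mathbb Z\setminus0}$ of nonnegative integers. Its *norm* is $\sum j^2m_j$. We put $m_0=p-\sum_{j\ne0}m_j$. For $J\subset\{0\}\cup\{j\neq0:m_j>0\}$ define
$$M_{\mathbf m,J}=\sum_{\mathbf d}z^{\mathbf d}\prod_{j\in J}\Bigl(\sum_{a:\,d_a=j}\vartheta_a\Bigr).$$
Here $\mathbf d$ runs over the vectors of $\mathbb Z^p$ in which each integer $j$ occurs $m_j$ times, and $J$ is taken in increasing order.

This element is zero if $m_0<0$, or if $m_0=0$ and $0\in J$. The remaining elements form a basis of $\Omega_p$, because the symmetric elements of an exterior algebra are spanned by $1$ and the sum of the generators.

**3.4. Lemma.** *Modulo types of smaller norm, $\nabla$ is a Koszul differential:*
$$\nabla M_{\mathbf m,J}\equiv\sum_{j\in J}(-1)^{\#\{l\in J:\,l<j\}}c_j\,M_{\mathbf m,J\setminus j},\qquad c_j=m_j\Bigl(\kappa j+m_j+2\sum_{l<j}m_l-\chi\Bigr).$$

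This kind of triangularity is familiar from the supersymmetric Calogero–Sutherland model [DLM].

*Proof.* Let $\mathbf d$ be the weakly decreasing vector of type $\mathbf m$. Expand 3.3(a) in the region $|z_1|\gg\dots\gg|z_p|$. Every exponent occurring in $\nabla M_{\mathbf m,J}$ is then at most $\mathbf d$ in the dominance order. A weakly decreasing vector strictly below $\mathbf d$ has smaller norm.

On the coefficient of $z^{\mathbf d}$ the differential acts by
$$\sum_a\bigl(\kappa d_a+1-\chi+2(p-a)\bigr)\,\partial/\partial\vartheta_a.$$
The sum of these coefficients over the $a$ with $d_a=j$ is $c_j$. ∎

**3.5. Corollary.** *Let $p\ge1$ and $\kappa\notin\mathbb Q_{\le0}$. The complex $\Omega_p$ is acyclic unless $\chi=p+\kappa j$ for an integer $j$. In that case $H^p$ and $H^{p-1}$ are one-dimensional and the other groups vanish. The classes are homogeneous of degree $p(j+1)$, where $\deg z_a=\deg dz_a=1$.*

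*Proof.* A type contributes only if all its $c_j$ vanish. If $j<j'$ are consecutive values among the entries of $\mathbf d$, the equations $c_j=c_{j'}=0$ give $\kappa(j'-j)=-m_j-m_{j'}$, which is excluded. Hence $\mathbf d=(j,\dots,j)$, and then $c_j=p(\kappa j+p-\chi)$. ∎

# Chapter 2. Virasoro algebra

## §4. Extensions of Feigin–Fuchs modules

**4.1.** We follow the conventions of [GS, §§5–7]. In this section $\alpha,\alpha_0,\beta$ are complex numbers with $\beta^2-2\alpha_0\beta=1$. Let $F_\alpha$ be the Fock module for $[b_j,b_l]=2j\delta_{j+l,0}$ on which $b_0=2\alpha$. The Virasoro algebra acts on it by
$$L_j=\tfrac14\sum_l{:}b_lb_{j-l}{:}-\alpha_0(j+1)b_j.$$
Fix $p\ge0$, and put
$$F=F_\alpha,\qquad F'=F_{\alpha+p\beta},\qquad \kappa=\beta^{-2},\qquad \chi=2(\alpha_0-\alpha)/\beta.$$
The differential of [GS, 7.4], multiplied by $\kappa$, is then 3.3(a).

Ext groups are taken among all Virasoro modules of the given central charge. Thus $\operatorname{Ext}^q(F,F')=H^q(\mathcal L;\operatorname{Hom}(F,F'))$, where $\mathcal L$ is the Witt algebra.

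The action of $L_0$ on cochains is homotopic to zero, so only cochains of weight zero matter. These do not change when $F'$ is replaced by the product of its weight spaces. Therefore $\operatorname{Ext}^q(F,F')$ is dual to $H_q(C(p))$, where
$$C(p)=\Lambda^\bullet\mathcal L\otimes F'^\vee\otimes F$$
and $\vee$ denotes the restricted dual.

**4.2.** Put $P_j=\sum_az_a^j$ and $\Theta_j=\sum_az_a^j\vartheta_a$. Up to the shift of the vacuum, the normally ordered product of $p$ screening currents is
$$V=\exp\Bigl(\beta\sum_{j>0}b_{-j}P_j/j\Bigr)\exp\Bigl(-\beta\sum_{j>0}b_jP_{-j}/j\Bigr).$$
In terms of matrix coefficients, [GS, Theorem 7.8] says that
$$\Phi_p(L_{j_1}\wedge\dots\wedge L_{j_q}\otimes w'\otimes w)=\kappa^{-q}\,\Theta_{j_1}\cdots\Theta_{j_q}\langle w',Vw\rangle$$
is a map of complexes $C(p)\to\Omega_p$. Its transpose gives maps
$$f_q:H^{p-q}(\Omega_p)^*\to\operatorname{Ext}^q(F,F').$$
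The map (1.1) is restriction to $\Omega_p$ followed by $f_q$.

We now treat the number of variables as a parameter, as in the theory of Jack–Laurent functions [SeV]. Replace $p$ by an indeterminate $\mathsf p$ in the definition of $F'$. This gives a complex $C$ of free $\mathbb C[\mathsf p]$-modules, which specializes to $C(p)$ at $\mathsf p=p$.

**4.3. Lemma.** *The complex $C$ has a basis $\widetilde M_{\mathbf m,J}$, indexed by all pairs $(\mathbf m,J)$ of 3.3, such that $\Phi_p(\widetilde M_{\mathbf m,J})=M_{\mathbf m,J}$ for every $p\geq 0$. In this basis the differential satisfies the formula of Lemma 3.4, with $m_0=\mathsf p-\sum_{j\ne0}m_j$.*

*Proof.* Regard the $P_j$, $j\ne0$, as independent variables. The matrix coefficient of $V$ between two oscillator monomials is a nonzero multiple of the corresponding monomial in the $P_j$, plus monomials with fewer factors. Hence we may identify $C$ with
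$$\mathbb C[\mathsf p][P_j:j\ne0]\otimes\Lambda[\Theta_j:j\in\mathbb Z],$$
in such a way that $\Phi_p$ is evaluation in $p$ variables.

The element $M_{\mathbf m,J}$ is a nonzero multiple, independent of $p$, of
$$\sum_{a_1,\dots,a_l\ \rm distinct}u_1(z_{a_1},\vartheta_{a_1})\cdots u_l(z_{a_l},\vartheta_{a_l}).$$
The list $u_1,\dots,u_l$ contains $z^j\vartheta$ for each $j\in J$. It is completed by monomials $z^j$ with $j\ne0$, until each nonzero exponent $j$ occurs $m_j$ times. Such lists correspond bijectively to monomials in the $P_j$ and $\Theta_j$.

By inclusion–exclusion, the sum equals the corresponding monomial plus a universal combination of shorter monomials, in which $P_0$ is read as $\mathsf p$. This defines the basis.

Any finitely many $M_{\mathbf m,J}$ are linearly independent for large $p$. So the asserted formula for the differential holds at all large integers $\mathsf p=p$, and therefore identically. ∎

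Let $\epsilon\in\operatorname{Ext}^1(F',F')$ be the class of the Fock module in which $b_0$ acts by a Jordan block of size two.

**4.4. Theorem.** (a) *Suppose $\chi\notin\mathbb Z$. Then for every $\kappa\ne0$ and all $p,q\ge0$ the map*
$$(f_q,\ \epsilon\cdot f_{q-1}):\ H^{p-q}(\Omega_p)^*\oplus H^{p-q+1}(\Omega_p)^*\longrightarrow\operatorname{Ext}^q(F,F')$$
*is an isomorphism.*

(b) *Suppose $\chi\in\mathbb Z$, $\kappa\notin\mathbb Q$ and $p\ge1$. Then every $f_q$ is an isomorphism.*

By 3.2 and 3.5, the spaces on the left are skew twisted homology groups of $X_p$ when $\kappa\notin\mathbb Q_{>0}$, and are known explicitly when $\kappa\notin\mathbb Q_{<0}$.

*Proof.* (a) Let $R$ be the localization of $\mathbb C[\mathsf p]$ at $\mathsf p=p$, and put $C_R=C\otimes R$. We claim that the composite $C_R\to C(p)\to\Omega_p$ is a quasi-isomorphism. The filtrations by norm are exhaustive and bounded below, so we may check this on one type $\mathbf m$ at a time.

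Put $r=\sum_{j\ne0}m_j$. Then
$$c_0=(\mathsf p-r)\Bigl(\mathsf p-r+2\sum_{l<0}m_l-\chi\Bigr),$$
and the second factor is a unit of $R$ because $\chi\notin\mathbb Z$.

If $r\ne p$, then $c_0$ is a unit and the source is acyclic. The target is zero for $r>p$ and acyclic for $r<p$.

If $r=p$, then $c_0$ generates the maximal ideal of $R$. Our map is the quasi-isomorphism $[R\xrightarrow{c_0}R]\to\mathbb C$, tensored with the Koszul complex of the remaining $c_j$. This proves the claim.

It follows that $\mathsf p-p$ kills $H_\bullet(C_R)$. We therefore have exact sequences
$$0\to H_q(C_R)\xrightarrow{\ i\ }H_q(C(p))\xrightarrow{\ \delta\ }H_{q-1}(C_R)\to0,$$
and $\Phi_p\,i$ is bijective. Hence $(\Phi_p,\ \Phi_p\,i\delta)$ is an isomorphism from $H_q(C(p))$ to $H^{p-q}(\Omega_p)\oplus H^{p-q+1}(\Omega_p)$. Finally, $i\delta$ is the connecting map associated with $C/(\mathsf p-p)^2C$. Its transpose is multiplication by $\epsilon$, up to a nonzero constant.

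(b) Work at $\mathsf p=p$. If $\mathbf m\ne0$, then $m_j>0$ for some $j\ne0$, and $c_j\ne0$ because $\kappa$ is irrational. So both complexes of type $\mathbf m$ are acyclic. On the type $\mathbf m=0$ the map $\Phi_p$ is bijective. ∎

**4.5. Example.** Neither assertion extends to all remaining parameters. Take $\alpha=\alpha_0=0$ and $\beta=1$, so that $\chi=0$ and $\kappa=1$. For an integer $p\ge0$, the module $F_p$ is the direct sum of the irreducible modules of central charge $1$ and weights $j^2$, $j\ge p$ (see [KR]). Thus $\operatorname{Hom}(F_0,F_p)$ is infinite-dimensional, whereas $H^p(\Omega_p)$ is one-dimensional.

# Chapter 3. Affine Lie algebras

## §5. Bosonization

We return to the notation of §2. The level is $\kappa-h^\vee$, where $h^\vee$ is the dual Coxeter number. This section recalls the Feigin–Frenkel realization [FeFr], [Fr] in the coordinates of [PRY, §§3–5].

**5.1.** Choose root vectors $e_\sigma$ for the positive roots $\sigma$. Write the points of $N=\exp\mathfrak n$ as $y=\exp(-\sum y_\sigma e_\sigma)$. For $u\in\mathrm U\mathfrak n$, let $u^R$ be the corresponding left-invariant differential operator on $N$.

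For $X\in\mathfrak g$, decompose $\widetilde X=\operatorname{Ad}(y^{-1})X$ as $\widetilde X_-+\widetilde X_{\mathfrak h}+\widetilde X_{\mathfrak n}$. The contragredient Verma module of highest weight $\nu$ is $\mathbb C[N]$, with the action
$$(X\varphi)(y)=-(\widetilde X_{\mathfrak n}^{\,R}\varphi)(y)+\nu(\widetilde X_{\mathfrak h})\varphi(y).\tag{a}$$

**5.2.** The free fields are $\beta_\sigma$, $\gamma_\sigma$ and $J_h$ for $h\in\mathfrak h$. Their nontrivial operator products are
$$\beta_\sigma(z)\gamma_{\sigma'}(w)\sim\frac{\delta_{\sigma\sigma'}}{z-w},\qquad J_h(z)J_{h'}(w)\sim\frac{\kappa\,(h,h')}{(z-w)^2}.$$
We expand every field, including $\gamma_\sigma$, as $\psi(t)=\sum\psi_mt^{-m-1}$.

The Wakimoto module $W_\nu$ is the Fock module generated by a vector $v_\nu$. This vector is killed by the modes of the free fields with $m\ge0$, except that $J_{h,0}v_\nu=\nu(h)v_\nu$.

Similarly, $W'_\mu$ is the right Fock module generated by a vector $v'_\mu$ killed by the modes with $m<0$, with $v'_\mu J_{h,0}=\mu(h)v'_\mu$. For $\kappa\ne0$ it is the restricted dual of $W_\mu$.

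The currents $X(t)$, $X\in\mathfrak g$, are normally ordered differential polynomials in the free fields, with coefficients polynomial in $\kappa$. We use the following properties.

(a) For suitable polynomials $P_{\sigma\sigma'}$,
$$e_\sigma(t)=\beta_\sigma+\sum_{\operatorname{ht}\sigma'>\operatorname{ht}\sigma}{:}P_{\sigma\sigma'}(\gamma)\beta_{\sigma'}{:}\,,\qquad h(t)=J_h-\sum_\sigma\sigma(h)\,{:}\gamma_\sigma\beta_\sigma{:}\,.$$

(b) Identify $y_\sigma$ with $\gamma_{\sigma,-1}$. The subspace $\mathbb C[N]v_\nu$ is killed by $X_m$ for $m>0$, and $X_0$ acts on it by 5.1(a).

(c) For $e\in\mathfrak n$, substituting $\gamma_\sigma,\beta_\sigma$ for $y_\sigma,\partial/\partial y_\sigma$ in $e^R$ gives a field $e^R(t)$. These fields satisfy
$$e^R(z)e'^R(w)\sim\frac{[e,e']^R(w)}{z-w},\qquad e^R(z)\varphi(\gamma(w))\sim\frac{(e^R\varphi)(\gamma(w))}{z-w}.$$

**5.3.** Define an operator $D$ on $W_\nu$ by $[D,\psi(t)]=\kappa\psi'(t)$ and $Dv_\nu=J_{\nu,-1}v_\nu$. For $\kappa\ne0$ it is $\kappa$ times the translation operator. In $W_{-\alpha_i}$ put
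$$s_i=(e_i^R)_{-1}v_{-\alpha_i},\qquad u_i(X)=\varphi^i_X\,v_{-\alpha_i},\qquad\text{where}\quad \varphi_X^i(y)=-(e_i,\widetilde X).$$
Then
$$X_0s_i=Du_i(X),\qquad X_1s_i=\kappa\,u_i(X),\qquad X_ms_i=0\quad(m\ge2).\tag{a}$$
For $\kappa\ne0$ this is the operator product [PRY, (54)]. Both sides are polynomial in $\kappa$, so it also holds at $\kappa=0$. The vertex operators of $s_i$ and $\kappa u_i(X)$ are, up to normalization, the screening current $S_i(z)$ and its companion $S_i(X;z)$ of [GS, §11].

**5.4. Lemma.** *We have $u_i(\mathfrak b)=0$ and $X_0u_i(Y)-Y_0u_i(X)=u_i([X,Y])$.*

*Proof.* The first assertion is clear. Put $\widetilde X_{\mathfrak b}=\widetilde X_{\mathfrak h}+\widetilde X_{\mathfrak n}$. Formula 5.1(a) with $\nu=-\alpha_i$ gives $X\varphi^i_Y=-(e_i,[\widetilde X_{\mathfrak b},\widetilde Y])$. Therefore
$$X\varphi_Y^i-Y\varphi_X^i=-\bigl(e_i,\ [\widetilde X,\widetilde Y]+[\widetilde X_{\mathfrak b},\widetilde Y_{\mathfrak b}]-[\widetilde X_-,\widetilde Y_-]\bigr).$$
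The vector $e_i$ is orthogonal to $\mathfrak b$ and to $[\mathfrak n_-,\mathfrak n_-]$. ∎

Together with 5.2(b), this shows that Conjecture 11.9 of [GS] follows from the formula of [PRY].

**5.5.** Put $\mathbf W=W'_\mu\otimes W_{\lambda_1}\otimes\dots\otimes W_{\lambda_n}$, and let $\mathbf v$ be the product of the generating vectors. For a field $\psi$ and $g\in A$ define
$$\psi[g]=\sum_s\operatorname*{res}_{t=x_s}g(t)\psi^{(s)}(t-x_s)\,dt+\operatorname*{res}_{t=\infty}g(t)\psi^{(\infty)}(t)\,dt.$$
Here $\psi^{(s)}$ acts on $W_{\lambda_s}$, and $\psi^{(\infty)}$ is right multiplication on $W'_\mu$. By the residue theorem, $X\otimes g\mapsto X[g]$ is an action of $\mathfrak G=\mathfrak g\otimes A$ on $\mathbf W$. We put $\mathfrak B=\mathfrak b\otimes A$.

Suppose that $\sum\lambda_s-\mu=\alpha\in Q_+$. Place $W_{-\alpha_{i_a}}$ at the point $z_a$, where $X\otimes g$ acts by $\sum_{m\geq0} g^{(m)}(z_a)X_m/m!$. For $w\in\mathbf W$ and $w_a\in W_{-\alpha_{i_a}}$, let
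$$\langle w;w_1,\dots,w_p\rangle\in\mathcal O(X_p)$$
be the normalized free field correlator (see [FFR]). For $\kappa\ne0$ it is the correlation function of the corresponding vertex operators, divided by its value $\Psi$ on the generating vectors. Note that $\kappa\,d\log\Psi=\omega$.

By Wick's theorem the normalized correlator is polynomial in $\kappa$ in the monomial bases. This defines it at $\kappa=0$, and the following standard properties hold there too.

(a) For $\xi\in\mathfrak G$ one has the Ward identity
$$\langle\xi w;w_1,\dots,w_p\rangle+\sum_a\langle w;\dots,\xi w_a,\dots\rangle=0.$$

(b) $\nabla_a\langle w;w_1,\dots,w_p\rangle=\langle w;\dots,Dw_a,\dots\rangle$.

(c) Suppose $w=\prod_j\gamma_{\sigma_j}[g_j]\,\mathbf v$, and the $w_a$ involve no modes of $J$. Then the correlator is computed in the $\beta\gamma$ system alone. One inserts the additional fields $g_j(t_j)\gamma_{\sigma_j}(t_j)$ and sums the residues in each $t_j$ at $x_1,\dots,x_n,\infty$.

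## §6. The cocycle and the Borel subalgebra

**6.1.** For $\xi=X\otimes g$, write $u_a(\xi)=g(z_a)u_{i_a}(X)$. Define
$$\Phi(\xi_1\wedge\dots\wedge\xi_q\otimes w)=\sum_{a_1,\dots,a_q\ \rm distinct}\theta_{a_1}\cdots\theta_{a_q}\,\langle w;w_1,\dots,w_p\rangle,$$
where $w_{a_j}=u_{a_j}(\xi_j)$, and $w_a=s_{i_a}$ for the other indices. This is a skew form of degree $p-q$.

For $n=1$ and $\kappa\neq0$ it is, up to normalization, the matrix coefficient of the cochain $V^{q,p-q}$ of [GS, 11.11]. We read the normal ordering there as applying to the exponentials, so that $\beta\gamma$ contractions between different currents are kept.

Consider the relative chain complexes
$$C_q=(\Lambda^q(\mathfrak G/\mathfrak h)\otimes\mathbf W)_{\mathfrak h},\qquad \overline C_q=(\Lambda^q(\mathfrak G/\mathfrak B)\otimes\mathbf W)_{\mathfrak B},$$
where the subscripts denote coinvariants. The first one computes $H_\bullet(\mathfrak G,\mathfrak h;\mathbf W)$. The next statement is the $n$-point form of [GS, Theorem 11.13].

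**6.2. Proposition.** *We have $\nabla\Phi=\Phi\partial$, and $\Phi$ factors through $\overline C$.*

*Proof.* By 5.3(a), 5.2(b) and 5.4,
$$\xi s_{i_a}=(\kappa\partial_a+D)u_a(\xi),\qquad \xi u_a(\xi')-\xi'u_a(\xi)=u_a([\xi,\xi']).$$
By the first identity and 5.5(b), the $j$-th term of $\nabla\Phi$ is obtained by deleting $\theta_{a_j}$, with the sign $(-1)^{j-1}$, and replacing $u_{a_j}(\xi_j)$ by $\xi_js_{i_{a_j}}$.

Sum over $a_j$ and apply 5.5(a). The operator $\xi_j$ now acts, with the sign $(-1)^j$, either on $w$ or on some $u_{a_l}(\xi_l)$ with $l\ne j$. The terms of the first kind give the first sum in 2.3. For $j<l$, the two terms of the second kind combine, by the second identity, to $(-1)^{j+l}\Phi([\xi_j,\xi_l]\wedge\cdots\otimes w)$. Hence $\nabla\Phi=\Phi\partial$.

By 5.4, $\Phi$ kills every chain having a factor in $\mathfrak B$, and therefore also the boundary of such a chain. The quotient by these chains and their boundaries is $\overline C$. ∎

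In the next two statements $\mu$ is arbitrary. Let $\mathbf S$ be the symmetric algebra on $\bigoplus_\sigma\gamma_\sigma\otimes A$. Map it to $\mathbf W$ by
$$\prod_j(\gamma_{\sigma_j}\otimes g_j)\mapsto\prod_j\gamma_{\sigma_j}[g_j]\,\mathbf v.$$
We give this monomial the weight $\sum\lambda_s-\mu-\sum\sigma_j$, which makes the map $\mathfrak h$-linear.

**6.3. Lemma.** *The induced map $\mathrm U\mathfrak B\otimes_{\mathrm U\mathfrak h}\mathbf S\to\mathbf W$ is an isomorphism.*

*Proof.* The space $\mathbf W$ is the polynomial algebra on the creation operators. At $x_s$ these are the modes with $m<0$. At $\infty$ they are the modes with $m\ge0$, other than $J_{h,0}$.

Use the basis of $A$ formed by the $(t-x_s)^{-m}$, $m\ge1$, and the $t^m$, $m\ge0$. For a free field $\psi$ and a basis function $g$, the operator $\psi[g]$ contains exactly one creation operator, with coefficient $\pm1$. The only exception is $J_h[1]$, which contains none. Each creation operator arises exactly once in this way.

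Choose an integer $H$ larger than the height of every root. Give the creation modes of $\gamma_\sigma$, $\beta_\sigma$, $J_h$ the degrees $0$, $H-\operatorname{ht}\sigma$, $H$ respectively. All other modes are then operators of nonpositive degree. By 5.2(a), the leading terms of $\gamma_\sigma[g]$, $e_\sigma[g]$ and, for $g\ne1$, $h[g]$ are the creation operators contained in $\gamma_\sigma[g]$, $\beta_\sigma[g]$ and $J_h[g]$.

Thus a Poincaré–Birkhoff–Witt basis of the source maps to vectors whose leading terms are, up to sign, the monomial basis of $\mathbf W$. Induction on the degree finishes the proof. ∎

**6.4. Corollary.** *The projection $C\to\overline C$ is a quasi-isomorphism. The space $\overline C_q$ is the weight zero part of $\Lambda^q(\mathfrak n_-\otimes A)\otimes\mathbf S$. In particular, $\overline C=0$ unless $\sum\lambda_s-\mu\in Q_+$.*

*Proof.* Filter $C$ by the number $q$ of factors outside $\mathfrak B$, as in the Hochschild–Serre spectral sequence. The first page consists of the groups
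$$H_\bullet\bigl(\mathfrak B,\mathfrak h;\ \Lambda^q(\mathfrak G/\mathfrak B)\otimes\mathbf W\bigr).$$
By 6.3 and the tensor identity, the coefficient module is induced from the semisimple $\mathfrak h$-module $\Lambda^q(\mathfrak G/\mathfrak B)\otimes\mathbf S$. So its higher relative homology vanishes, and its coinvariants are as stated. ∎

## §7. Logarithmic forms and Serre relations

The correspondence between iterated residues and commutators used below goes back to [SV1]. See [RSV], [Lo] for its relation to the Serre relations, and [Du] for the filtration on logarithmic forms.

**7.1.** Call a form *logarithmic* if it lies in the $\mathcal O(U^p)$-algebra generated by the $dz_a$ and the $d\log(z_a-z_b)$. Poles of any order are allowed at $x_s$ and $\infty$.

For a forest $T$ with oriented edges and vertices in $I$, put
$$r_T=\prod_{(a,b)\in T}(z_a-z_b)^{-1}.$$
For a nonempty $B\subset I$, let $\mathcal P_B$ be the span of the $r_T$ over the trees with vertex set $B$. Put $\theta_B=\sum_{b\in B}\theta_b$.

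The wedge product of the forms $d\log(z_a-z_b)$ over the edges of a graph on $I$ vanishes if the graph has a cycle. For a forest $T$ with components $B$ it equals $\pm r_T\prod_B\theta_B$. Hence the logarithmic forms are spanned by the expressions
$$f\prod_{B\in\pi}r_B\,\theta_B^{\varepsilon_B},\qquad f\in\mathcal O(U^p),\quad r_B\in\mathcal P_B,\quad \varepsilon_B\in\{0,1\},\tag{a}$$
where $\pi$ is a partition of $I$.

Let $\operatorname{res}_{ab}$ be the residue in the variable $z_a$ at $z_a=z_b$, the $\theta$'s being left untouched. A *word* is a sequence $\mathbf a=(a_1,\dots,a_m)$ of distinct elements of $I$. Put
$$R_{\mathbf a}=\operatorname{res}_{a_1a_m}\circ\dots\circ\operatorname{res}_{a_{m-1}a_m},\qquad r_{\mathbf a}=\frac1{(z_{a_1}-z_{a_2})\cdots(z_{a_{m-1}}-z_{a_m})}.$$
For $m=1$ these are the identity operator and the function $1$.

**7.2. Definition.** The space $\Omega_{\mathfrak g,\alpha}$ consists of the skew logarithmic forms $\eta$ such that $R_{\mathbf a}\eta=0$ for every word whose sequence of colours is
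$$(\underbrace{i,\dots,i}_{1-a_{ij}},\,j),\qquad i\ne j.$$

This space does not depend on $\kappa$ or on the $\lambda_s$. Its stability under $\nabla$ will be part of Theorem 8.2.

**7.3.** Let $\mathsf e_b$, $b\in B$, be free associative generators. Write
$$[\mathsf e_{\mathbf a}]=[\mathsf e_{a_1},[\dots,[\mathsf e_{a_{m-1}},\mathsf e_{a_m}]\dots]].$$
Let $\operatorname{Lie}(B)$ be the multilinear part of the free Lie algebra on these generators. For each $b\in B$, it has a basis formed by the $[\mathsf e_{\mathbf a}]$, where $\mathbf a$ runs over the orderings of $B$ ending in $b$. For a function $g$ of one variable put
$$K_B^g=\sum_{\mathbf a}g(z_{a_m})\,r_{\mathbf a}\,\mathsf e_{a_1}\cdots\mathsf e_{a_m},$$
the sum being over all orderings of $B$.

**7.4. Lemma.** (a) *The residue $\operatorname{res}_{ab}K_B^g$ is $K^g_{B\setminus a}$ with $\mathsf e_b$ replaced by $[\mathsf e_a,\mathsf e_b]$. Hence $R_{\mathbf a}K_B^g=g(z_{a_m})[\mathsf e_{\mathbf a}]$ for every ordering $\mathbf a$ of $B$.*

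(b) *Fix $b\in B$, and let $\mathbf a$ run over the orderings of $B$ ending in $b$. The $r_{\mathbf a}$ form a basis of $\mathcal P_B$, the $R_{\mathbf a}$ form the dual basis, and $K_B^1=\sum_{\mathbf a} r_{\mathbf a}[\mathsf e_{\mathbf a}]$.*

(c) *For each $r\in\mathcal P_B$ there is a linear form $\ell$ on $\operatorname{Lie}(B)$ such that $R_{\mathbf a}r=\ell([\mathsf e_{\mathbf a}])$ for all orderings $\mathbf a$ of $B$.*

*Proof.* (a) Only orderings in which $a$ and $b$ are adjacent contribute. The two relative orders give the same function with opposite signs.

(b) Inserting a new letter $c$ at the front of a word $\mathbf a$ multiplies $r_{\mathbf a}$ by $(z_c-z_{a_1})^{-1}$. Inserting it between $a_{j-1}$ and $a_j$ multiplies $r_{\mathbf a}$ by
$$(z_c-z_{a_j})^{-1}-(z_c-z_{a_{j-1}})^{-1}.$$
So $r_{\mathbf a}/(z_c-z_{a_j})$ is the sum of the $r_{\mathbf a'}$ over all insertions of $c$ to the left of $a_j$. Every tree is grown from $b$ by attaching leaves, and hence the $r_{\mathbf a}$ span $\mathcal P_B$.

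For two orderings ending in $b$, the residue $\operatorname{res}_{a_{m-1}b}\,r_{\mathbf a'}$ vanishes unless $a'_{m-1}=a_{m-1}$, and in that case it deletes this letter. Thus $R_{\mathbf a}r_{\mathbf a'}=\delta_{\mathbf a\mathbf a'}$. The formula for $K_B^1$ now follows from (a).

(c) By (b), $r=\ell(K^1_B)$ for some $\ell$. Apply (a). ∎

**7.5.** Let $\mathcal F^l$ be the span of the forms 7.1(a) for which $\pi$ has at least $l$ blocks. This is a decreasing filtration of the logarithmic forms, and $\mathcal F^{p+1}=0$.

An *$l$-frame* is a sequence $\vec{\mathbf a}=(\mathbf a_1,\dots,\mathbf a_l)$ of nonempty words whose sets of letters $B_1,\dots,B_l$ partition $I$. Put $R_{\vec{\mathbf a}}=\prod_jR_{\mathbf a_j}$.

For a forest $T$ and a regular function $f$, the residue $\operatorname{res}_{ab}(f\,r_T)$ is zero unless $\{a,b\}$ is an edge. If it is an edge, the residue contracts it and restricts $f$, up to sign. Consequently, on a form 7.1(a) with at least $l$ blocks, $R_{\vec{\mathbf a}}$ vanishes unless $\pi=\{B_1,\dots,B_l\}$. In that case its value is
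$$f|_{\rm diag}\prod_j(R_{\mathbf a_j}r_{B_j})\,\theta_{B_j}^{\varepsilon_{B_j}},\tag{a}$$
in whatever order the $R_{\mathbf a_j}$ are applied.

Let $\mathcal E=A\oplus A\theta$, with $\theta$ odd. We regard (a) as an element of the super tensor power $\mathcal E^{\otimes l}$. Its $j$-th pair of variables consists of the remaining coordinate of $B_j$ and $\theta_{B_j}$.

**7.6. Lemma.** *The common kernel of the maps $R_{\vec{\mathbf a}}:\mathcal F^l\to\mathcal E^{\otimes l}$, taken over all $l$-frames, is $\mathcal F^{l+1}$.*

*Proof.* We have just seen that these maps kill $\mathcal F^{l+1}$.

If $a,b$ are vertices of a tree $T$ on $B$, then $z_a-z_b$ is a signed sum of differences along edges. Multiplying $r_T$ by such a difference cuts $T$ into trees on two sets $B',B''$, and $\theta_B=\theta_{B'}+\theta_{B''}$. So, modulo $\mathcal F^{l+1}$, a form 7.1(a) with $l$ blocks depends only on $f|_{\rm diag}$.

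For each partition into $l$ blocks, choose an order of the blocks and a last letter in each block. By 7.4(b), every element of $\mathcal F^l/\mathcal F^{l+1}$ can be written as
$$\sum_{\vec{\mathbf a}} f_{\vec{\mathbf a}}\prod_jr_{\mathbf a_j},\qquad f_{\vec{\mathbf a}}\in\mathcal E^{\otimes l},$$
where $\vec{\mathbf a}$ runs over the frames compatible with these choices. The map $R_{\vec{\mathbf a}}$ recovers the coefficient $f_{\vec{\mathbf a}}$. ∎

From now on, $[e_{\mathbf a}]\in\mathfrak n$ denotes the result of substituting $e_{i_a}$ for $\mathsf e_a$ in $[\mathsf e_{\mathbf a}]$.

**7.7. Proposition.** *There is an injective map*
$$\operatorname{symb}_l:\ \frac{\Omega_{\mathfrak g,\alpha}\cap\mathcal F^l}{\Omega_{\mathfrak g,\alpha}\cap\mathcal F^{l+1}}\longrightarrow\bigl((\mathfrak n^*\otimes\mathcal E)^{\otimes l}\bigr)^{\Sigma_l}_{-\alpha}$$
*characterized by $\operatorname{symb}_l(\eta)([e_{\mathbf a_1}],\dots,[e_{\mathbf a_l}])=R_{\vec{\mathbf a}}\,\eta$. The subscript $-\alpha$ denotes a weight space.*

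*Proof.* Fix $\eta$ and an ordered partition $(B_1,\dots,B_l)$. By 7.5(a) and 7.4(c), the residues $R_{\vec{\mathbf a}}\eta$ are the values of a linear map
$$\textstyle\bigotimes_j\operatorname{Lie}(B_j)\to\mathcal E^{\otimes l}.$$
Since $\eta$ is skew, $R_{\vec{\mathbf a}}\eta$ depends only on the colours of the letters of the frame.

Let $\mathfrak f$ be the free Lie algebra on the $e_i$. The coinvariants of $\operatorname{Lie}(B)$ under colour-preserving permutations form the weight space of $\mathfrak f$ of weight $\sum_{b\in B}\alpha_{i_b}$. Ordered partitions with the same sequence of weights are conjugate under $\Sigma_\alpha$. We therefore obtain a well-defined map $(\mathfrak f^{\otimes l})_\alpha\to\mathcal E^{\otimes l}$. Reordering the words of a frame shows that it is $\Sigma_l$-equivariant.

By Serre's theorem, the kernel of $\mathfrak f\to\mathfrak n$ is spanned by the right-normed commutators whose colour sequences end in one of the sequences of 7.2. If $\mathbf a_j$ has such an ending, apply $R_{\mathbf a_j}$ first. Its initial residues already kill $\eta$. So our map descends to $(\mathfrak n^{\otimes l})_\alpha$. Injectivity is Lemma 7.6. ∎

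## §8. The main theorem

Assume that $\sum\lambda_s-\mu=\alpha\in Q_+$. By 6.4, $\overline C_q$ is spanned by the chains of weight zero of the form
$$c=(X_1\otimes g_1)\wedge\dots\wedge(X_q\otimes g_q)\otimes\gamma_{\sigma_{q+1}}[g_{q+1}]\cdots\gamma_{\sigma_l}[g_l]\,\mathbf v,\qquad X_j\in\mathfrak n_-.$$
For $j\le q$ define a linear form on $\mathfrak n$ by $\ell_j(e)=-(X_j,e)$. For $j>q$ define a linear form on $\mathrm U\mathfrak n$ by $\ell_j(u)=(u^Ry_{\sigma_j})(1)$. In $K_B^g$ we now substitute $e_{i_a}$ for $\mathsf e_a$. By 7.4(b), $K_B^1$ then takes values in $\mathfrak n$.

**8.1. Lemma.** *We have*
$$\Phi(c)=\sum_{I=B_1\sqcup\dots\sqcup B_l}\ \prod_{j=1}^q\Bigl(\ell_j(K^1_{B_j})\sum_{b\in B_j}g_j(z_b)\theta_b\Bigr)\prod_{j=q+1}^l\ell_j(K_{B_j}^{g_j}),$$
*where all the blocks are nonempty.*

*Proof.* For $I'\subset I$ and $\varphi_j\in\mathbb C[N]$, the $\beta\gamma$ correlation function is given by the following formula (cf. [ATY], [FFR]):
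$$\Bigl\langle\prod_{a\in I'}e_{i_a}^R(z_a)\prod_j\varphi_j(\gamma(t_j))\Bigr\rangle=\sum\prod_j\frac{(e^R_{i_{a_1}}\cdots e^R_{i_{a_m}}\varphi_j)(1)}{(z_{a_1}-z_{a_2})\cdots(z_{a_m}-t_j)}.\tag{a}$$
The sum is over the distributions of $I'$ into words $(a_1,\dots,a_m)$, one for each $j$. An empty word contributes $\varphi_j(1)$.

To verify (a), use induction on $|I'|$, the case $I'=\varnothing$ being clear. As functions of one variable $z_a$, both sides vanish at infinity and have only simple poles, at the other $z_b$ and at the $t_j$. Their residues agree by 5.2(c), 7.4(a) and the inductive hypothesis.

Now apply 5.5(c). For $j>q$ take $\varphi_j=y_{\sigma_j}$. The empty word contributes zero. Multiplying by $g_j(t_j)$ and summing the residues at $x_1,\dots,x_n,\infty$ replaces $(z_{a_m}-t_j)^{-1}$ by $g_j(z_{a_m})$. This gives the factor $\ell_j(K_{B_j}^{g_j})$.

For $j\le q$, let $b$ be the index at which $u_b(X_j\otimes g_j)$ is inserted. Take $t_j=z_b$ and $\varphi_j=\varphi^{i_b}_{X_j}$. Since $\varphi_j(y)=-(\operatorname{Ad}(y)e_{i_b},X_j)$, the numerator in (a) is $\ell_j([e_{(a_1,\dots,a_m,b)}])$. By 7.4(b), the sum over the orderings of $B_j$ ending in $b$ is $\ell_j(K^1_{B_j})$, whatever $b$ is. It remains to multiply by $g_j(z_b)\theta_b$ and sum over $b$. ∎

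**8.2. Theorem.** *Let $\mathfrak g$ be any simple Lie algebra, let $\kappa\in\mathbb C$, and let $\lambda_1,\dots,\lambda_n,\mu\in\mathfrak h^*$. Put $\alpha=\sum\lambda_s-\mu$.*

(a) *If $\alpha\notin Q_+$, then $H_\bullet(\mathfrak G,\mathfrak h;\mathbf W)=0$.*

(b) *If $\alpha\in Q_+$ has height $p$, then $\Omega_{\mathfrak g,\alpha}$ is stable under $\nabla$, and $\Phi$ is an isomorphism of complexes*
$$\overline C_\bullet\xrightarrow{\ \sim\ }\Omega_{\mathfrak g,\alpha}^{\,p-\bullet}.$$
*Consequently it induces isomorphisms $H_q(\mathfrak G,\mathfrak h;\mathbf W)\xrightarrow{\sim}H^{p-q}(\Omega_{\mathfrak g,\alpha})$ for all $q$.*

*Proof.* Part (a) is contained in 6.4. For (b), by 6.2 and 6.4, it suffices to show that $\Phi$ maps $\overline C$ bijectively onto $\Omega_{\mathfrak g,\alpha}$. Let $c$ be a chain with $l$ factors, as above.

*The form $\Phi(c)$ lies in $\mathcal F^l$.* We must check that each of the $l$ factors in 8.1 is a sum of expressions 7.1(a) on its own block. For $j>q$ this is clear.

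For $j\le q$, let $T$ be a tree on $B$ with a root $b_0$, and orient its edges towards the root. Then
$$\sum_{b\in B}g(z_b)\theta_b=g(z_{b_0})\theta_B+\sum_{(a,b)\in T}\bigl(g(z_a)-g(z_b)\bigr)\theta_{B(a)},$$
where $B(a)$ is the branch cut off from the root by the edge $(a,b)$. After multiplication by $r_T$, the factor $g(z_a)-g(z_b)$ cancels the pole along this edge. Each term therefore has the form 7.1(a).

*The form $\Phi(c)$ lies in $\Omega_{\mathfrak g,\alpha}$.* It is skew by construction. A residue $R_{\mathbf a}$ kills a term of 8.1 unless all the letters of $\mathbf a$ lie in one block. If they do, then by 7.4(a) it replaces the generator $e_{i_{a_m}}$ by $[e_{\mathbf a}]$. The regular factor $\sum g_j(z_b)\theta_b$, when present, is merely restricted, because all the poles are simple. For a word as in 7.2 we have
$$[e_{\mathbf a}]=(\operatorname{ad}e_i)^{1-a_{ij}}e_j=0.$$

*The symbol of $\Phi(c)$.* Let $\mathbf a$ be an ordering of $B_j$. By 7.4(a), $R_{\mathbf a}$ sends the $j$-th factor of 8.1 to $\ell_j([e_{\mathbf a}])\,g_j\theta$ if $j\le q$, and to $\ell_j([e_{\mathbf a}])\,g_j$ if $j>q$. Hence
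$$\operatorname{symb}_l\Phi(c)=\sum_{\tau\in\Sigma_l}\tau\Bigl(\bigotimes_{j\le q}(\ell_j\otimes g_j\theta)\otimes\bigotimes_{j>q}(\ell_j|_{\mathfrak n}\otimes g_j)\Bigr).\tag{$*$}$$

*Bijectivity.* The invariant form identifies $\mathfrak n_-$ with $\mathfrak n^*$, and the differentials of the $y_\sigma$ at $1$ form a basis of $\mathfrak n^*$. So 6.4 gives an identification of vector spaces
$$\overline C=\bigoplus_lS^l(\mathfrak n^*\otimes\mathcal E)_{-\alpha},$$
with symmetric powers taken in the super sense. By $(*)$, the map $\operatorname{symb}_l\circ\Phi$ on the $l$-th summand is symmetrization. This is an isomorphism onto the target of 7.7.

Since $\operatorname{symb}_l$ is injective, $\Phi$ maps the $l$-th summand isomorphically onto the $l$-th graded piece of $\Omega_{\mathfrak g,\alpha}$. The filtration is finite, so $\Phi$ is bijective. ∎

Now let $n=1$, $x_1=0$ and $\lambda_1=\lambda$. Adjoin the degree derivation to the affine algebra. Write $W_{\mu+m\delta}$ for the module $W_\mu$ in which this derivation acts on $v_\mu$ by $m\in\mathbb Z$. Ext groups are taken in the category of weight modules. We grade forms by $\deg z_a=\deg dz_a=1$.

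**8.3. Corollary.** *Let $\kappa\ne0$. The group $\operatorname{Ext}^q(W_\lambda,W_{\mu+m\delta})$ vanishes unless $\alpha=\lambda-\mu$ lies in $Q_+$ and $q\le p=\operatorname{ht}\alpha$. In that case the screening cocycle gives an isomorphism*
$$\bigl(H^{p-q}(\Omega_{\mathfrak g,\alpha})_m\bigr)^*\xrightarrow{\ \sim\ }\operatorname{Ext}^q(W_\lambda,W_{\mu+m\delta}).$$

*Proof.* These Ext groups are computed by cochains relative to the affine Cartan subalgebra, with values in $\operatorname{Hom}(W_\lambda,W_{\mu+m\delta})$. The weight spaces of $W_\mu$ are finite-dimensional, and $W'_\mu$ is its restricted dual. So this cochain complex is dual to the part of $C$ of degree $m$ under loop rotation. By 8.1, $\Phi$ preserves degrees. ∎

**8.4. Corollary.** *Let $\mathfrak g=\mathfrak{sl}_2$, $p\ge1$ and $\mu=\lambda-p\alpha_1$.*

(a) *If $\kappa\notin\mathbb Q_{\ge0}$, the map (1.1) identifies the skew part of $H_{p-q}(X_p;\mathcal S)$ with $\bigoplus_m\operatorname{Ext}^q(W_\lambda,W_{\mu+m\delta})$.*

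(b) *If $\kappa\notin\mathbb Q_{\le0}$, the group $\operatorname{Ext}^q(W_\lambda,W_{\mu+m\delta})$ is one-dimensional when $q\in\{0,1\}$ and*
$$m=pj,\qquad(\lambda,\alpha_1)+1=p+\kappa j$$
*for an integer $j$. It is zero in all other cases.*

*Proof.* For $\mathfrak{sl}_2$ only singleton blocks contribute to 8.1, so the image of $\Phi$ lies in $\Omega_p$. Conversely, $\Omega_p\subset\Omega_{\mathfrak g,\alpha}$ by definition. The two complexes therefore coincide. Apply 8.3 together with 3.2 and 3.5. ∎

**8.5. Examples.** The full complex of skew forms on $X_p$ cannot replace $\Omega_{\mathfrak g,\alpha}$ in Theorem 8.2. In both examples $\lambda=0$ and $p=2$.

(a) Let $\mathfrak g=\mathfrak{sl}_2$ and $\kappa=2$. The skew function $(z_1-z_2)^{-1}$ is killed by $\nabla$, so the skew part of $H_0(X_2;\mathcal S)$ is nonzero. But $\operatorname{Ext}^2=0$ by 8.4(b).

(b) Let $\alpha$ be the sum of two orthogonal simple roots, and let $\kappa\ne0$ be arbitrary. Then $\omega=0$, and $\Omega_{\mathfrak g,\alpha}$ is the de Rham complex of $(\mathbb C^*)^2$. Its Betti numbers are $1,2,1$, while those of $X_2$ are $1,3,2$.

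**8.6. Remark.** At the critical level $\kappa=0$ the differential is $\omega\wedge$. Theorem 8.2 then identifies the derived coinvariants of $\mathbf W$ with an extension across the diagonals of the Koszul complex of the equations $\omega=0$. These are the Bethe equations of [FFR].

## References

[ATY] H. Awata, A. Tsuchiya and Y. Yamada, *Integral formulas for the WZNW correlation functions*, Nuclear Phys. B **365** (1991), 680–696.

[CNM] F. Castro-Jiménez, L. Narváez-Macarro and D. Mond, *Cohomology of the complement of a free divisor*, Trans. Amer. Math. Soc. **348** (1996), 3037–3049.

[DLM] P. Desrosiers, L. Lapointe and P. Mathieu, *Supersymmetric Calogero–Moser–Sutherland models and Jack superpolynomials*, Nuclear Phys. B **606** (2001), 547–582.

[Du] C. Dupont, *The Orlik–Solomon model for hypersurface arrangements*, Ann. Inst. Fourier **65** (2015), 2507–2545.

[FeFr] B. Feigin and E. Frenkel, *Affine Kac–Moody algebras and semi-infinite flag manifolds*, Comm. Math. Phys. **128** (1990), 161–189.

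[FFR] B. Feigin, E. Frenkel and N. Reshetikhin, *Gaudin model, Bethe Ansatz and critical level*, Comm. Math. Phys. **166** (1994), 27–62.

[FF] B. Feigin and D. Fuchs, *Representations of the Virasoro algebra*, in: Representations of Lie groups and related topics, Gordon and Breach, 1990, 465–554.

[Fr] E. Frenkel, *Lectures on Wakimoto modules, opers and the center at the critical level*, arXiv:math/0210029.

[Fu] Y. Fu, *An extension of the Kazhdan–Lusztig equivalence*, Ph.D. thesis, Harvard University, 2022.

[Ga] D. Gaitsgory, *A conjectural extension of the Kazhdan–Lusztig equivalence*, Publ. Res. Inst. Math. Sci. **57** (2021), 1227–1376.

[GS] V. Ginzburg and V. Schechtman, *Screenings and a universal Lie-de Rham cocycle*, arXiv:q-alg/9704014.

[KR] V. Kac and A. Raina, *Bombay lectures on highest weight representations of infinite dimensional Lie algebras*, World Scientific, 1987.

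[Lo] E. Looijenga, *A topological interpretation of the KZ system*, arXiv:1003.2033.

[PRY] J. L. Petersen, J. Rasmussen and M. Yu, *Free field realizations of 2D current algebras, screening currents and primary fields*, Nuclear Phys. B **502** (1997), 649–670; arXiv:hep-th/9704052.

[RSV] R. Rimányi, L. Stevens and A. Varchenko, *Combinatorics of rational functions and Poincaré–Birkhoff–Witt expansions of the canonical $U(\mathfrak n_-)$-valued differential form*, arXiv:math/0407101.

[SV1] V. Schechtman and A. Varchenko, *Arrangements of hyperplanes and Lie algebra homology*, Invent. Math. **106** (1991), 139–194.

[SV2] V. Schechtman and A. Varchenko, *Rational differential forms on the line and singular vectors in Verma modules over $\widehat{sl}_2$*, Mosc. Math. J. **17** (2017), 787–802.

[Se] A. Sebbar, *Relative higher intertwiners and symbol calculus for quantum Borels*, arXiv:2611.40977.

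[SeV] A. Sergeev and A. Veselov, *Jack–Laurent symmetric functions*, Proc. London Math. Soc. **111** (2015), 63–92.

[SlV] A. Slinkin and A. Varchenko, *Twisted de Rham complex on line and singular vectors in $\widehat{\mathfrak{sl}}_2$ Verma modules*, arXiv:1812.09791.
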